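\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,dx}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ta}{\tilde\alpha}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title[Nearly linear growth by direct comparison]{Double Phase Problems at
Nearly Linear Growth:\\ Regularity by Direct Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A comparison argument along one sequence of concentric balls gives a short
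proof of the theorem of De Filippis and Mingione: if
$0\le a(\cdot)\in C^{0,\alpha}$ and $1<q<1+\alpha/n$, then the gradient of
any local minimizer of
$$
w\mapsto\int_\Omega\big[|Dw|\log(1+|Dw|)+a(x)|Dw|^q\big]\dx,
\qquad \Omega\subset\R^n,
$$
is locally H\"older continuous.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the Schauder theorem of De Filippis \&
Mingione \cite{DM} for nonuniformly elliptic integrals with nearly linear
growth. The model case is
\begin{equation}\label{model}
\mathcal L(w,\Omega):=\int_\Omega
\big[\cc(x)|Dw|\log(1+|Dw|)+a(x)|Dw|^q\big]\dx ,
\end{equation}
where $\Omega\subset\R^n$ is bounded and open, $n\ge2$, and the coefficient
$a(\cdot)\ge0$ may have zeros. This is an endpoint version of Zhikov's double
phase integral $\int(|Dw|^p+a(x)|Dw|^q)\dx$, $1<p<q$, see \cite{Z}.
Minimizers of the latter have H\"older continuous gradient when
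$a(\cdot)\in C^{0,\alpha}$ and $q/p\le1+\alpha/n$ \cite{BCM,CM}, and can be
singular when $p$ and $q$ are too far apart \cite{ELM}. For $p>1$, freezing
$x$ produces a uniformly elliptic problem, whose decay estimates can be passed
on to the minimizer. For \eqref{model}, freezing $x$ at a zero of $a(\cdot)$
leaves an ellipticity ratio of order $\log|Dw|$, so the available decay
exponents depend on the very gradient bound one is trying to prove. This
obstacle was overcome in \cite[Theorem 1.1 and Corollary 1.2]{DM}, with the
following outcome.

\begin{theorem}[De Filippis \& Mingione]\label{t1}
Suppose that $\alpha,\alpha_0\in(0,1)$, $\Lambda\ge1$ and
\begin{gather}
0\le a(\cdot)\in C^{0,\alpha}(\Omega),\qquad 1<q<1+\alpha/n,\label{gap}\\
\cc(\cdot)\in C^{0,\alpha_0}_{\loc}(\Omega),\qquad
1/\Lambda\le\cc(\cdot)\le\Lambda.\label{coeff}
\end{gather}
Every local minimizer $u\in W^{1,1}_{\loc}(\Omega)$ of $\mathcal L$ has
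locally H\"older continuous gradient, and on balls $B\Subset\Omega$ of radius
at most one it satisfies
$$
\|Du\|_{L^\infty(B/2)}\le
c\left(\frac{\mathcal L(u,B)}{|B|}\right)^{\vartheta}+c .
$$
Here $\vartheta>0$ depends on $n,q,\alpha,\alpha_0$, and $c$ depends in
addition on $\Lambda$, $\|a\|_{C^{0,\alpha}}$, $\|\cc\|_{C^{0,\alpha_0}}$.
\end{theorem}

\begin{corollary}[De Filippis \& Mingione]\label{t2}
Assume \eqref{gap}--\eqref{coeff} and put $\ta:=\min\{\alpha,\alpha_0\}$. If
$|Dw|^q$ is replaced by $(|Dw|^2+1)^{q/2}$ in \eqref{model}, local minimizers
belong to $C^{1,\ta/2}_{\loc}(\Omega)$. If $a(\cdot)\equiv0$, they belong to
$C^{1,\alpha_0/2}_{\loc}(\Omega)$.
\end{corollary}

These results have since been extended to several phases \cite{DP}, to bounded
minimizers with $q<1+\alpha$ \cite{DDP}, and to vectorial problems with more
general integrands \cite{DDH}. For polynomial growth see
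\cite{DMinv,DMsharp}, and for a survey see \cite{D}. To our knowledge, all
previous proofs of Theorem \ref{t1}, including the recent one in \cite{DDH},
rely on fractional differentiability and nonlinear potentials. The proof below
uses neither.

\subsection{General statements}
We prove the general theorem of \cite{DM}, of which the two statements above
are special cases. For $s\in[0,1]$ let
\begin{equation}\label{general}
\mathcal N(w,\Omega):=\int_\Omega H(x,Dw)\dx,\qquad
H(x,z):=F(x,z)+a(x)(|z|^2+s^2)^{q/2}.
\end{equation}
The function $F\colon\Omega\times\R^n\to[0,\infty)$ is continuous, of class
$C^2$ in $z$, and for all $x,y\in\Omega$ and $z,\xi\in\R^n$ it satisfies
\begin{equation}\label{assF}
\begin{cases}
\ \nu|z|g(|z|)\le F(x,z)\le L\big(|z|g(|z|)+1\big),\\[1mm]
\ \partial_{zz}F(x,z)\xi\cdot\xi\ge\dfrac{\nu|\xi|^2}{(1+|z|^2)^{\mu/2}},
\qquad|\partial_{zz}F(x,z)|\le\dfrac{Lg(|z|)}{(1+|z|^2)^{1/2}},\\[3mm]
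\ |\partial_zF(x,z)-\partial_zF(y,z)|\le L|x-y|^{\alpha_0}g(|z|),
\end{cases}
\end{equation}
with $0<\nu\le1\le L$, $\mu\ge1$ and $\alpha_0\in(0,1)$. The function
$g\colon[0,\infty)\to[1,\infty)$ is non-decreasing and unbounded, $tg(t)$ is
convex, and
\begin{equation}\label{assg}
g(t)\le c_g(\delta)\,t^{\delta}\qquad\text{for all }t\ge1,\ \delta>0 .
\end{equation}
We call $u\in W^{1,1}_{\loc}(\Omega)$ a local minimizer if, on each ball
$B\Subset\Omega$, the energy $\mathcal N(u,B)$ is finite and minimal in
$u+W^{1,1}_0(B)$. We write
$\data:=(n,q,\nu,L,\alpha,\alpha_0,\|a\|_{C^{0,\alpha}},c_g(\cdot))$ and fix
once and for all
\begin{equation}\label{gamma}
\gamma:=\frac1{n+3}\min\Big\{\frac{\alpha_0}n,\ 1+\frac\alpha n-q\Big\}>0 .
\end{equation}

\begin{theorem}\label{t3}
Assume \eqref{gap} and \eqref{assF}--\eqref{assg} with
$1\le\mu<\mu_{\max}:=1+\gamma/2$, and let $u$ be a local minimizer of
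$\mathcal N$.
\begin{enumerate}
\item[(i)] On every ball $B\Subset\Omega$ of radius at most one,
\begin{equation}\label{lip}
\|Du\|_{L^\infty(B/2)}\le
c\left(\frac{\mathcal N(u,B)}{|B|}\right)^{\vartheta}+c,
\qquad \vartheta:=\frac1{n\gamma},\quad c\equiv c(\data).
\end{equation}
\item[(ii)] $Du$ is locally H\"older continuous in $\Omega$.
\item[(iii)] If $s>0$ and $\partial_{zz}F$ is continuous, then
$u\in C^{1,\beta}_{\loc}(\Omega)$ for every $\beta<\ta$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{DM}. There $g$ is also assumed concave, parts
(ii) and (iii) require $|\partial_zF(x,z)|\le L|z|$ for $|z|\le1$, and (iii) is
obtained for $\beta=\ta/2$. The endpoint exponent in (iii), which we do not
pursue, is reached in \cite{DDP} for $\mu=1$ and $F$ independent of $x$. The
vectorial Lipschitz estimate of \cite{DM} is recovered in
Section \ref{secvec}.

\subsection{Techniques}
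The main difficulty is \eqref{lip}. In \cite{DM} the minimizer is compared
with frozen solutions on a whole lattice of small balls. The comparisons are
assembled into a Caccioppoli inequality in a fractional Sobolev space for the
truncations of a quantity like $|Du|^{2-\mu}+a(x)|Du|^q$, and this inequality
is iterated by means of Havin--Maz'ya--Wolff potentials.

We replace that construction with one observation. Let $v$ solve the frozen
equation in a ball $B$, with $v=u$ on $\partial B$. If a derivative $D_eu$
exceeds a level $k$ only a little in $L^2(B)$, so does $D_ev$. De Giorgi's
local bound then gives $D_ev\le k'$ \emph{pointwise} in $B/2$, with $k'$
slightly larger than $k$. Therefore
$$
(D_eu-k')_+\le|Du-Dv|\qquad\text{in }B/2 .
$$
At the new level the old excess has disappeared, and only the comparison error
is left. On repeating the step in $B/2,B/4,\dots$, the total rise of the level
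is controlled by the initial excess and the sum of the comparison errors. This
is Proposition \ref{key}. No decay estimate is involved, and the ellipticity
ratio $K$ enters through a single factor $K^{n/2}$.

If $|Du|\le M$, then at levels comparable to $M$ we have $K\approx M^\gamma$.
We start the iteration at the radius $M^{-\theta}$. Up to multiples of
$\gamma$, the $L^1$-norm of $Du$ makes the initial excess small compared with
$M$ if $\theta<1/n$, and the comparison errors are small compared with $M$ if
$\theta\alpha>q-1$. Condition \eqref{gap} says exactly that such a $\theta$
exists, and the bound $M$ improves to $M/2$.

Several ingredients are borrowed. Comparing with frozen problems, allowing
constants to grow like a small power of $\|Du\|_{L^\infty}$ and removing that
power at the end is the strategy of \cite{DMinv,DM}. Raising a level from one
dyadic scale to the next goes back to Kilpel\"ainen \& Mal\'y \cite{KM};
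proofs of their estimate for $u$ by comparison on dyadic scales are due to
Trudinger \& Wang \cite{TW} and Korte \& Kuusi \cite{KK}. The mollification
argument in Section \ref{secapp} is that of \cite{ELM,Z}. The passage from (i)
to (ii) uses the classical alternative for $p$-Laplace type equations
\cite{DiB,Lie}, with the integration by parts employed in \cite{KuM} and
\cite[Section 5.10]{DM}; we prove it in full. What we believe to be new is the
argument of Proposition \ref{key} and its use in Proposition \ref{apriori}.

\section{Preliminaries}

\subsection{Notation}
The letter $c$ stands for a constant $c\ge1$ that may change from line to
line. For a ball $B$, $tB$ is the concentric ball with $t$ times the radius,
and $B_r:=B_r(0)$. The mean value of $f$ on $B$ is $(f)_B$, and
$$
\|f\|_B:=\Big(\frac1{|B|}\int_B|f|^2\dx\Big)^{1/2},\qquad f_+:=\max\{f,0\}.
$$
For a unit vector $e$ we write $D_ew:=Dw\cdot e$. Matrices carry the operator
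norm. A cut-off function in $B$ is an $\eta\in C^\infty_c(B)$ with
$0\le\eta\le1$, and we put
$[\eta]:=\|D\eta\|_{L^\infty}^2+\|D^2\eta\|_{L^\infty}$. Equations are meant
weakly, and pointwise inequalities almost everywhere.

\subsection{Auxiliary results}
For \eqref{lip} we need De Giorgi's lemma, with explicit dependence on the
constant in the energy inequality.

\begin{lemma}\label{DG}
Let $w\in L^2(B)\cap W^{1,2}_{\loc}(B)$, $d>0$ and $K\ge1$. Suppose that
$$
\int_B\eta^2|D(w-k)_+|^2\dx\le
K^2[\eta]\int_{\{w>k\}\cap\supp\eta}\big[(w-k)^2+d^2\big]\dx
$$
for all $k\in[0,d]$ and all cut-off functions $\eta$ in $B$. There is
$c_0\equiv c_0(n)$ such that $c_0K^{n/2}\|w_+\|_B\le d$ implies $w\le d$ in
$B/2$.
\end{lemma}

\begin{proof}
By scaling, $B=B_1$ and $d=1$. Let $k_j:=1-2^{-j}$, $r_j:=(1+2^{-j})/2$ and
$Y_j:=\int_{B_{r_j}}(w-k_j)_+^2\dx$. The set $E_j:=B_{r_j}\cap\{w>k_{j+1}\}$
has measure at most $4^{j+1}Y_j$. Take a cut-off function $\eta$ in $B_{r_j}$
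with $\eta=1$ on $B_{r_{j+1}}$ and $[\eta]\le c4^j$, and let
$\varphi:=\eta(w-k_{j+1})_+$. By the inequalities of Sobolev, with exponent
$2n/(n+2)$, and H\"older,
$$
Y_{j+1}\le c|E_j|^{2/n}\int_B|D\varphi|^2\dx
\le cK^24^j|E_j|^{2/n}(Y_j+|E_j|)\le cK^264^jY_j^{1+2/n}.
$$
If $cK^2Y_0^{2/n}\le8^{-n}$, induction gives $Y_j\le8^{-nj}Y_0\to0$.
\end{proof}

For parts (ii) and (iii) only, we use three facts on linear equations. Let $b$
be a measurable, possibly nonsymmetric, matrix field on a ball $B$ with
$b\xi\cdot\xi\ge|\xi|^2$ and $|b|\le K$, and let $w\in W^{1,2}(B)$.
\begin{enumerate}
\item[(L1)] If $w\ge0$ and $-\dv(bDw)\ge0$, then
$(w)_{B/2}\le c(n,K)\inf_{B/4}w$ \cite[Theorem 8.18]{GT}.
\item[(L2)] If $\dv(bDw)=0$, then $\osc_{tB}w\le ct^\beta\sup_B|w|$ for
$0<t\le1$, with $c$ and $\beta\in(0,1)$ depending on $n,K$
\cite[Theorem 8.22]{GT}.
\item[(L3)] If $b$ is uniformly continuous, $\dv(bDw)=\dv f$ and
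$2\le p<\infty$, then
$\|Dw\|_{L^p(B/2)}\le c(\|w\|_{L^p(B)}+\|f\|_{L^p(B)})$, with $c$ depending on
$n,p,K,B$ and the modulus of continuity of $b$ \cite[Section 7.1]{GM}.
\end{enumerate}
We also use Campanato's criterion \cite[Chapter 5]{GM}. If $|f|\le C$ in $B/2$
and $\|f-(f)_{B'}\|_{B'}\le C\varrho^\beta$ for all balls $B'\subset B/2$
centred in $B/4$ with radius $\varrho\le\varrho_0$, where $0<\beta<1$, then
$\|f\|_{C^{0,\beta}(B/8)}\le c(n,\beta,C,\varrho_0,B)$.

\section{Auxiliary vector fields and their eigenvalues}\label{secaux}

From now on the assumptions of Theorem \ref{t3} are in force. For
$\eps\in(0,1]$ let $\ell(t):=(t^2+s^2+\eps^2)^{1/2}$ and
$$
H_\eps(x,z):=F(x,z)+a(x)\ell(|z|)^q+\eps|z|^2\ge H(x,z),\qquad
A:=\partial_zH_\eps .
$$
The eigenvalues of the Hessian of $\ell(|z|)^q$ lie between
$q(q-1)\ell(|z|)^{q-2}$ and $q\ell(|z|)^{q-2}$. Moreover $\mu<1+\gamma/2$, and
$g(t)\le c(1+t)^{\gamma/2}$ by \eqref{assg}. Hence, with
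$$
\lambda(x,t):=\nu(1+t)^{-1-\gamma/2}+(q-1)a(x)\ell(t)^{q-2}+\eps ,
$$
assumptions \eqref{assF} give
\begin{gather}
\lambda(x,|z|)\,I\le\partial_zA(x,z)\le
c(1+|z|)^\gamma\lambda(x,|z|)\,I,\label{eig}\\
|A(x,z)-A(y,z)|\le
c|x-y|^{\alpha_0}(1+|z|)^{\gamma/2}+c|x-y|^\alpha|z|^{q-1},\label{oscA}
\end{gather}
with $c\equiv c(\data)$. They also give
\begin{equation}\label{qual}
\eps I\le\partial_zA(x,z)\le c(\data,\eps)\,I .
\end{equation}
Note that $\lambda(x,t)$ is non-increasing in $t$, while $t^2\lambda(x,t)$ is
non-decreasing.

We now freeze $x$ and modify the field for $|z|>M$, so that its ellipticity
stops deteriorating there. As a result we shall not need to know in advance
that comparison maps have bounded gradient.

\begin{lemma}\label{trunc}
Let $x_0\in\Omega$, $M\ge1$ and $\lambda_M(t):=\lambda(x_0,\min\{t,M\})/8$.
There is $G\in C^1(\R^n;\R^n)$ such that $G(z)=A(x_0,z)$ for $|z|\le M$ and,
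for all $z,\xi\in\R^n$,
\begin{equation}\label{eigG}
\partial G(z)\xi\cdot\xi\ge\lambda_M(|z|)|\xi|^2,\qquad
|\partial G(z)|\le c(\data)M^\gamma\lambda_M(|z|).
\end{equation}
Furthermore,
\begin{equation}\label{intlam}
\int_0^t\lambda_M(\tau)\,d\tau\le c(q,M)\,t\lambda_M(t)
\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi(z):=z$ for $|z|\le M$ and $\pi(z):=(2M-M^2/|z|)z/|z|$ otherwise. This
map is $C^1$, and $Q:=I-\partial\pi(z)$ is symmetric with $0\le Q\le I$. If
$|z|\ge M$, then $M\le|\pi(z)|\le2M$, so by \eqref{eig} the symmetric matrix
$S:=\partial_zA(x_0,\pi(z))$ satisfies
$$
\tfrac14\lambda(x_0,M)\,I\le S\le\Lambda_0I,\qquad
\Lambda_0:=cM^\gamma\lambda(x_0,M).
$$
Define $G(z):=A(x_0,\pi(z))+\Lambda_0(z-\pi(z))$. For $|z|\le M$, \eqref{eigG}
follows from \eqref{eig}. For $|z|\ge M$ we have
$\partial G=S-SQ+\Lambda_0Q$, so $|\partial G|\le2\Lambda_0$. Since
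$$
2SQ\xi\cdot\xi\le S\xi\cdot\xi+SQ\xi\cdot Q\xi
\le S\xi\cdot\xi+\Lambda_0Q\xi\cdot\xi ,
$$
we also have $\partial G\,\xi\cdot\xi\ge\frac12S\xi\cdot\xi$. This proves
\eqref{eigG}.

For $0<\tau\le t\le M$ we have $\ell(\tau)\ge(\tau/t)\ell(t)$, hence
$\lambda_M(\tau)\le(1+M)^2(\tau/t)^{q-2}\lambda_M(t)$. As $q>1$, integration
gives \eqref{intlam} for $t\le M$. The case $t>M$ follows because $\lambda_M$
is constant on $[M,\infty)$.
\end{proof}

\section{Lipschitz estimates by comparison}\label{seckey}

In this section $G\in C^1(\R^n;\R^n)$ is any vector field with bounded
derivative such that, for some $\lambda_0,\kappa>0$ and $K\ge1$,
\begin{equation}\label{assG}
\partial G(z)\xi\cdot\xi\ge\lambda_0|\xi|^2\ \text{ for all }z,\xi,\qquad
|\partial G(z)|\le K\lambda_0\ \text{ for }|z|\ge\kappa .
\end{equation}
The size of $\partial G$ on $\{|z|<\kappa\}$ will not enter the estimates. We
consider a solution $U\in W^{1,2}(B)$ of
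\begin{equation}\label{eqf}
\dv G(DU)=\dv f\quad\text{in a ball }B,\qquad f\in L^2(B;\R^n).
\end{equation}

\begin{lemma}\label{replace}
There is a unique $v\in U+W^{1,2}_0(B)$ with $\dv G(Dv)=0$ in $B$. It
satisfies
\begin{equation}\label{comp}
\|DU-Dv\|_B\le\lambda_0^{-1}\|f\|_B
\end{equation}
and, for every unit vector $e$ and every $k\ge\kappa$,
\begin{equation}\label{sup}
D_ev\le k+c_1K^{n/2}\|(D_ev-k)_+\|_B\quad\text{in }B/2,
\qquad c_1\equiv c_1(n).
\end{equation}
\end{lemma}

\begin{proof}
Since $G$ is Lipschitz and strongly monotone, $v$ exists and is unique by the
Browder--Minty theorem. Testing both equations with $U-v$ gives
$\lambda_0\int_B|DU-Dv|^2\dx\le\int_Bf\cdot(DU-Dv)\dx$, whence \eqref{comp}.
By difference quotients, $v\in W^{2,2}_{\loc}(B)$ and
\begin{equation}\label{diffeq}
\dv\big(\partial G(Dv)DD_ev\big)=0 .
\end{equation}
Test this with $\eta^2(D_ev-k)_+$. Where $D_ev>k\ge\kappa$ we have
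$|Dv|>\kappa$, so both bounds in \eqref{assG} apply and
\begin{equation}\label{cacc}
\int_B\eta^2|D(D_ev-k)_+|^2\dx\le4K^2\int_B(D_ev-k)_+^2|D\eta|^2\dx .
\end{equation}
As this holds for all $k\ge\kappa$, Lemma \ref{DG} applies to $w=D_ev-k$ with
any $d>c_0(2K)^{n/2}\|w_+\|_B$, and \eqref{sup} follows.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{key}
Assume \eqref{assG}--\eqref{eqf} and let $B^j:=2^{-j}B$. Then, for every
$j\ge0$,
\begin{equation}\label{keyest}
\|DU\|_{B^j}\le2n\kappa+c(n)K^{n/2}
\Big(\|DU\|_B+\frac1{\lambda_0}\sum_{0\le i<j}\|f\|_{B^i}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $v_j$ be given by Lemma \ref{replace} on $B^j$ and put
$d_j:=\|DU-Dv_j\|_{B^j}$. Fix a unit vector $e$ and define recursively
$$
k_0:=\kappa,\qquad y_j:=\|(D_eU-k_j)_+\|_{B^j},\qquad
k_{j+1}:=k_j+c_1K^{n/2}(y_j+d_j).
$$
Since $\|(D_ev_j-k_j)_+\|_{B^j}\le y_j+d_j$, estimate \eqref{sup} gives
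$D_ev_j\le k_{j+1}$ in $B^{j+1}$. Thus $(D_eU-k_{j+1})_+\le|DU-Dv_j|$ in
$B^{j+1}$, and
$$
y_{j+1}\le2^{n/2}d_j .
$$
Summing the increments of the levels, we find
$$
\|(D_eU)_+\|_{B^j}\le k_j+y_j\le
\kappa+cK^{n/2}\Big(y_0+\sum_{i<j}d_i\Big).
$$
Here $y_0\le\|DU\|_B$, and $d_i\le\lambda_0^{-1}\|f\|_{B^i}$ by \eqref{comp}.
Adding over the $2n$ signed coordinate directions gives \eqref{keyest}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

Given $B_r(x_0)\Subset\Omega$ with $r\le1$, the function $u(x_0+rx)/r$ is a
local minimizer for the integrand $H(x_0+rx,z)$, which satisfies our
assumptions with the same constants. So we may assume $B_1\Subset\Omega$. For
(i) and (ii) it suffices to prove \eqref{lip} with $B=B_1$, and the H\"older
continuity of $Du$ in $B_{1/8}$.

\subsection{Approximation}\label{secapp}

\begin{lemma}\label{approx}
There are $\eps_j\in(0,1]$ and solutions $u_j\in W^{1,2}(B_1)$ of
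$\dv\partial_zH_{\eps_j}(x,Du_j)=0$ in $B_1$ such that $u_j\rightharpoonup u$
in $W^{1,1}(B_1)$ and $\limsup_j\mathcal N(u_j,B_1)\le\mathcal N(u,B_1)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $u$. For small $\delta>0$ let
$w_\delta:=\phi_\delta*u$ be the standard mollification, so that
$|Dw_\delta|\le c\delta^{-n}$ in $B_1$. By Jensen's inequality and \eqref{gap},
$$
a(x)|Dw_\delta|^q\le\Big(\inf_{B_\delta(x)}a\Big)|Dw_\delta|^q
+c\delta^{\alpha-n(q-1)}|Dw_\delta|
\le\phi_\delta*\big(a|Du|^q+c|Du|\big).
$$
Applying Jensen's inequality also to the convex function $|z|g(|z|)$, and
using \eqref{assF}$_1$, we get
$H(\cdot,Dw_\delta)\le c+c\,\phi_\delta*H(\cdot,Du)$ in $B_1$. The right-hand
side converges in $L^1(B_1)$ and $Dw_\delta\to Du$ almost everywhere. Hence
$\mathcal N(w_\delta,B_1)\to\mathcal N(u,B_1)$.

Take $\delta_j\to0$. As each $Dw_{\delta_j}$ is bounded, we can choose
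$\eps_j$ so small that
$\int_{B_1}H_{\eps_j}(x,Dw_{\delta_j})\dx\to\mathcal N(u,B_1)$. Let $u_j$
minimize $\int_{B_1}H_{\eps_j}(x,Dw)\dx$ in $w_{\delta_j}+W^{1,2}_0(B_1)$. The
integrand is convex with quadratic growth, so $u_j$ exists and solves the
Euler--Lagrange equation. Minimality and $H\le H_{\eps_j}$ give the asserted
energy bound. Since $g(t)\to\infty$, the gradients $Du_j$ are equi-integrable,
and a subsequence of $u_j$ converges weakly in $W^{1,1}(B_1)$ to some
$\hat u\in u+W^{1,1}_0(B_1)$. By lower semicontinuity,
$\mathcal N(\hat u,B_1)\le\mathcal N(u,B_1)$. The minimality of $u$ and the
strict convexity of $H(x,\cdot)$ force $\hat u=u$.
\end{proof}

\subsection{The Lipschitz estimate}\label{seclip}
Let $A$ be as in Section \ref{secaux}. If $\dv A(x,DU)=0$ in $B_1$ and
$x_0\in B_1$, then
\begin{equation}\label{freeze}
\dv A(x_0,DU)=\dv f,\qquad f(x):=A(x_0,DU(x))-A(x,DU(x)).
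\end{equation}

\begin{proposition}\label{apriori}
Let $U\in W^{1,2}(B_1)$ solve $\dv A(x,DU)=0$, and put
$E:=1+\int_{B_1}|DU|\dx$. Then $|DU|\le cE^{1/(n\gamma)}$ in $B_{1/2}$, where
$c\equiv c(\data)$ is independent of $\eps$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{key} twice, recalling that
$|DU(x_0)|\le\sup_j\|DU\|_{B^j}$ if the centre $x_0$ of $B$ is a Lebesgue
point of $DU$.

\emph{Step 1: $DU$ is bounded in $B_{3/4}$.} Here $C$ denotes constants
depending on $\data$ and $\eps$. Let $x_0\in B_{3/4}$, $B:=B_{1/4}(x_0)$ and
$X_j:=1+\|DU\|_{B^j}$. By \eqref{qual}, $G=A(x_0,\cdot)$ satisfies
\eqref{assG} with $\lambda_0=\eps$, $\kappa=1$ and $K=C$. By \eqref{oscA},
$\|f\|_{B^i}\le c2^{-i\ta}X_i$. So \eqref{keyest} gives
$$
X_j\le CX_0+C\sum_{i<j}2^{-i\ta}X_i=:T_j .
$$
Then $T_{j+1}\le(1+C2^{-j\ta})T_j$, and
$\sup_jX_j\le CX_0\le C(1+\|DU\|_{B_1})$, uniformly in $x_0$.

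\emph{Step 2: Halving a bound.} Let $\theta:=1/n-2\gamma$. By \eqref{gamma},
\begin{equation}\label{theta}
\theta>0,\qquad\theta\alpha_0\ge(n+1)\gamma,\qquad
\theta\alpha-(q-1)\ge(n+1)\gamma .
\end{equation}
Let $M\ge1$, let $x_0$ be a Lebesgue point of $DU$, and suppose that
$$
B:=B_{M^{-\theta}}(x_0)\subset B_1,\qquad|DU|\le M\ \text{ in }B .
$$
Take $G$ from Lemma \ref{trunc}. Since $G(DU)=A(x_0,DU)$ in $B$, equation
\eqref{eqf} holds with $f$ as in \eqref{freeze}. Since
$\lambda_M(M/(8n))\le(8n)^2\lambda_M(M)$, conditions \eqref{assG} hold with
\begin{equation}\label{param}
\kappa=\frac M{8n},\qquad K=cM^\gamma,\qquad
\lambda_0=\lambda_M(M)\ge c^{-1}M^{-1-\gamma/2}.
\end{equation}
We estimate the two terms in brackets in \eqref{keyest}. First,
$$
\|DU\|_B\le\big(ME/|B|\big)^{1/2}\le cE^{1/2}M^{(1+n\theta)/2}
=cE^{1/2}M^{1-n\gamma}.
$$
Second, by \eqref{oscA} and \eqref{theta},
$$
\frac1{\lambda_0}\sum_{i\ge0}\|f\|_{B^i}\le
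cM^{1+\gamma/2}\big(M^{\gamma/2-\theta\alpha_0}+M^{q-1-\theta\alpha}\big)
\le cM^{1-n\gamma}.
$$
Therefore \eqref{keyest} yields
\begin{equation}\label{half}
|DU(x_0)|\le\frac M4+cE^{1/2}M^{1-n\gamma/2}\le\frac M2,
\qquad\text{provided }M\ge M_0:=c_*E^{1/(n\gamma)},
\end{equation}
with $c_*\equiv c_*(\data)$ large enough.

\emph{Step 3: Conclusion.} Enlarging $c_*$, we may assume that the radii
$\varrho_j:=\frac12+\sum_{i=1}^j(2^iM_0)^{-\theta}$ stay below $3/4$. For
$j\ge1$, \eqref{half} with $M=2^jM_0$ shows that
$$
|DU|\le2^jM_0\ \text{ in }B_{\varrho_j}\quad\Longrightarrow\quad
|DU|\le2^{j-1}M_0\ \text{ in }B_{\varrho_{j-1}} .
$$
The premise holds for large $j$ by Step 1. Descending to $j=0$ gives
$|DU|\le M_0$ in $B_{1/2}$.
\end{proof}

Since $H(x,z)\ge\nu|z|$, the functions of Lemma \ref{approx} satisfy
$|Du_j|\le c(1+\mathcal N(u_j,B_1))^\vartheta$ in $B_{1/2}$. Letting
$j\to\infty$ proves (i).

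\subsection{H\"older continuity of the gradient}
Fix $M\ge1$ such that $|Du_j|\le M$ in $B_{1/2}$ for all $j$, and let $U$ be
one of the $u_j$. In this subsection constants depend only on $\data$ and $M$.
Let $B=B_\varrho(x_0)$ with $x_0\in B_{1/4}$ and $\varrho\le1/4$, and take $G$
from Lemma \ref{trunc}. Then \eqref{assG} holds with the values in
\eqref{param}, and \eqref{eqf} holds with $|f|\le c\varrho^{\ta}$ by
\eqref{freeze} and \eqref{oscA}. The function $v$ of Lemma \ref{replace}
therefore satisfies
$$
\|DU-Dv\|_B\le c\varrho^{\ta},\qquad
\|Dv\|_{L^\infty(B/2)}\le\kappa+c\|Dv\|_B\le c .
$$
By \eqref{eigG}--\eqref{intlam}, Proposition \ref{decay} below applies to $v$
with $\lambda=\lambda_M$. It gives, for $0<t\le1/2$,
$$
\|DU-(DU)_{tB}\|_{tB}\le\osc_{tB}Dv+t^{-n/2}\|DU-Dv\|_B
\le ct^\beta+ct^{-n/2}\varrho^{\ta}.
$$
With $t=\varrho^{\ta/n}/2$ the right-hand side is at most
$c(t\varrho)^{\beta'}$, where $\beta':=\ta\beta/(n+\ta)$. As $\varrho$ varies,
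$t\varrho$ covers all sufficiently small radii. By Campanato's criterion the
gradients $Du_j$ are bounded in $C^{0,\beta'}(B_{1/8})$, and (ii) follows by
letting $j\to\infty$.

\subsection{A decay estimate for frozen equations}

\begin{proposition}\label{decay}
Let $\lambda\colon[0,\infty)\to(0,\infty)$ be non-increasing with
$\inf\lambda>0$, and let $G\in C^1(\R^n;\R^n)$ and $K\ge1$ be such that
$$
\partial G(z)\xi\cdot\xi\ge\lambda(|z|)|\xi|^2,\qquad
|\partial G(z)|\le K\lambda(|z|),\qquad
\int_0^t\lambda(\tau)\,d\tau\le Kt\lambda(t)
$$
for all $z,\xi\in\R^n$ and $t>0$. If $v\in W^{1,2}(B)$ solves $\dv G(Dv)=0$
and $Dv$ is bounded in $B/2$, then
$$
\osc_{tB}Dv\le ct^\beta\|Dv\|_{L^\infty(B/2)}\qquad\text{for }0<t\le1/2,
$$
with $c$ and $\beta\in(0,1)$ depending only on $n,K$.
\end{proposition}

\begin{proof}
All constants depend only on $n,K$. As before, $v\in W^{2,2}_{\loc}(B)$ and
\eqref{diffeq} holds. We claim that there is $\tau\in(0,1)$ with the following
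property: if $|Dv|\le m$ in a ball $B'\subset B/2$, with $m>0$, then
\begin{equation}\label{alt}
\text{either}\quad|Dv|\ge m/4\ \text{ in }B'/4,\qquad
\text{or}\quad|Dv|\le\tau m\ \text{ in }B'/4 .
\end{equation}
Put $b:=\partial G(Dv)/\lambda(m)$ and $Z:=(G(Dv)-G(0))/\lambda(m)$. The
integral condition implies $\lambda(m/4)\le4K\lambda(m)$, and in $B'$ we have
\begin{equation}\label{bZ}
b\xi\cdot\xi\ge|\xi|^2,\qquad|Z|\le K^2m,\qquad
|b|\le4K^2\ \text{ where }|Dv|\ge m/4 .
\end{equation}
Let $\sigma\in(0,1)$ be a constant to be fixed in Case 1.

\emph{Case 1: $|\{D_ev<m/2\}\cap B'/2|\le\sigma|B'/2|$ for some unit vector
$e$.} Let $w:=m/2-D_ev$ and, for $k\ge0$, $w_k:=(w-k)_+\le2m$. Test
\eqref{diffeq} with $\eta^2w_k$, where $\eta$ is a cut-off function in $B'/2$.
Using $bDw=-D_eZ$ and integrating by parts, we get
\begin{align*}
\int\eta^2|Dw_k|^2\dx&\le\int w_k\,D_eZ\cdot D(\eta^2)\dx
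=-\int Z\cdot D_e\big(w_kD(\eta^2)\big)\dx\\
&\le cm\int_{\supp\eta}\big(\eta|D\eta||Dw_k|+[\eta]w_k\big)\dx .
\end{align*}
By Young's inequality,
$\int\eta^2|Dw_k|^2\dx\le cm^2[\eta]\,|\{w>k\}\cap\supp\eta|$. Also
$\|w_+\|_{B'/2}\le2m\sigma^{1/2}$. We fix $\sigma\equiv\sigma(n,K)$ so small
that Lemma \ref{DG} applies in $B'/2$ with $d=m/4$. It gives $D_ev\ge m/4$ in
$B'/4$.

\emph{Case 2: $|\{D_ev<m/2\}\cap B'/2|>\sigma|B'/2|$ for every unit vector
$e$.} The function $w:=\min\{m-D_ev,m/2\}\ge0$ satisfies $-\dv(bDw)\ge0$ in
$B'$, being the minimum of two solutions. Since $Dw=0$ on $\{|Dv|<m/4\}$, we
may replace $b$ by the identity on that set. Then \eqref{bZ} and (L1) give
$$
m-D_ev\ge w\ge c^{-1}(w)_{B'/2}\ge\sigma m/(2c)\qquad\text{in }B'/4 .
$$
As $e$ is arbitrary, \eqref{alt} holds with $\tau:=1-\sigma/(2c)$.

Now let $m_j:=\tau^j\|Dv\|_{L^\infty(B/2)}$, which we may assume positive, and
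$B'_j:=4^{-j}(B/2)$. Apply \eqref{alt} successively to $(B'_j,m_j)$,
$j=0,1,\dots$, and let $J\le\infty$ be the first index at which the first
alternative occurs. For $j\le J$ we have $|Dv|\le m_j$ in $B'_j$. If
$J<\infty$, then $m_J/4\le|Dv|\le m_J$ in $B'_{J+1}$, so \eqref{bZ} and (L2),
applied to \eqref{diffeq}, give $\osc_{B'_j}Dv\le c4^{-\beta(j-J)}m_J$ for
$j>J$. Decreasing $\beta$ so that $\tau\le4^{-\beta}$, we obtain
$\osc_{B'_j}Dv\le c4^{-\beta j}m_0$ for all $j$, which is the assertion.
\end{proof}

\subsection{The H\"older exponent when $s>0$}
Under the assumptions of (iii), $\partial_{zz}H$ is continuous and positive
definite. By (ii), $u\in C^1(\Omega)$, and so $\dv\partial_zH(x,Du)=0$. Fix a
ball $B\Subset\Omega$. For small $h\in\R^n$ the function $w:=u(\cdot+h)-u$
solves $\dv(b_hDw)=\dv f_h$ in $B$, where
\begin{align*}
b_h(x)&:=\int_0^1\partial_{zz}H\big(x,Du(x)+tDw(x)\big)\,dt,\\
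f_h(x)&:=\partial_zH(x,Du(x+h))-\partial_zH(x+h,Du(x+h)).
\end{align*}
The matrices $b_h$ are bounded, elliptic and equicontinuous on $\overline B$,
uniformly in $h$, and $|w|+|f_h|\le c|h|^{\ta}$. By (L3),
$\|Du(\cdot+h)-Du\|_{L^p(B/2)}\le c|h|^{\ta}$ for every $p\in[2,\infty)$, with
$c$ independent of $h$. For a ball $B'$ centred in $B/4$ with small radius
$\varrho$, Jensen's inequality now gives
$$
\|Du-(Du)_{B'}\|_{B'}^p\le\frac1{|B'|^2}\int_{|h|<2\varrho}\int_{B'}
|Du(x+h)-Du(x)|^p\dx\,dh\le c\varrho^{p\ta-n}.
$$
Thus $Du\in C^{0,\ta-n/p}(B/8)$ for all large $p$. This proves (iii) and
completes the proof of Theorem \ref{t3}.\qed

\section{Proofs of Theorem \ref{t1} and Corollary \ref{t2}}

Let $\varphi(t):=t\log(1+t)$, $g(t):=1+\log(1+t)$ and
$F(x,z):=\cc(x)\varphi(|z|)+1$; the added constant does not affect minimizers.
The Hessian of $\varphi(|z|)$ has the eigenvalues
$$
\varphi''(t)=\frac1{1+t}+\frac1{(1+t)^2},\qquad
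\frac{\varphi'(t)}t=\frac1{1+t}+\frac{\log(1+t)}t,\qquad t=|z| .
$$
Both tend to $2$ as $t\to0$, so $\partial_{zz}F$ is continuous, and both lie
between $1/(1+t)$ and $2g(t)/(1+t)$. Moreover $0\le\varphi'\le g$ and
$\varphi(t)\le tg(t)\le2\varphi(t)+2$. Hence \eqref{assF}--\eqref{assg} hold
on open subsets compactly contained in $\Omega$, with $\mu=1$ and with $\nu,L$
depending only on $\Lambda$ and $\|\cc\|_{C^{0,\alpha_0}}$. Theorem \ref{t3}
with $s=0$ gives Theorem \ref{t1}, and with $s=1$ it gives Corollary \ref{t2}.
When $a(\cdot)\equiv0$ we take $\alpha=\alpha_0$ and any
$q\in(1,1+\alpha_0/n)$.\qed

\section{The vectorial case}\label{secvec}

The same proof gives the Lipschitz estimate of \cite[Section 7]{DM}.

\begin{theorem}\label{t4}
Part \textnormal{(i)} of Theorem \ref{t3} holds for local minimizers
$u\colon\Omega\to\R^N$, provided $F(x,z)$ depends on $z\in\R^{N\times n}$ only
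through $|z|$.
\end{theorem}

\begin{proof}
Only Section \ref{seckey} used that solutions are scalar. The fields to which
it was applied now have the form $G(z)=\psi(|z|)z$, so $\partial G$ has the
eigenvalues $\psi(t)$ and $\psi(t)+t\psi'(t)$. Let $v$ be as in
Lemma \ref{replace}, and put $V:=|Dv|$ and $\zeta:=\eta^2(1-k/V)_+$, where
$k\ge\kappa$. Test the equation for $D_iv$ with $\zeta D_iv$ and sum over $i$.
This standard computation gives
$$
\lambda_0\int\zeta|D^2v|^2\dx+\int V\,bDV\cdot D\zeta\dx\le0,\qquad
b:=\psi(V)I+V\psi'(V)\frac{(Dv)^TDv}{V^2}.
$$
On $\{V>k\}$ the eigenvalues of $b$ lie between those of $\partial G(Dv)$,
hence in $[\lambda_0,K\lambda_0]$. Expanding $D\zeta$, we obtain
$$
\int_{\{V>k\}}\eta^2\Big[\Big(1-\frac kV\Big)|D^2v|^2+\frac kV|DV|^2\Big]\dx
\le2K\int\eta|D\eta||DV|(V-k)_+\dx .
$$
Here $|Dv|$ and $|D^2v|$ are Euclidean norms, so $|DV|\le|D^2v|$. Thus
\eqref{cacc}, and with it \eqref{sup}, holds with $|Dv|$ in place of $D_ev$.
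The proof of Proposition \ref{key} then applies with $|DU|$ and $|Dv_j|$ in
place of $D_eU$ and $D_ev_j$. Sections \ref{secaux}, \ref{secapp} and
\ref{seclip} are unchanged.
\end{proof}

\end{document}
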